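# A short proof of the semiclassical limit of Liouville field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacoin, Rhodes and Vargas found the sharp semiclassical asymptotics of Liouville field theory on the disc. They showed that the field concentrates on the solution of Liouville's equation, with massive Gaussian fluctuations. The hard step is a uniform exponential moment bound, which they prove by a decomposition into scales and the FKG inequality. We replace this step by an explicit inequality for arbitrary continuous Gaussian fields, proved in half a page from the Cameron–Martin formula and Jensen's inequality. The result is a short proof of the full theorem, with or without conical singularities. It also gives an error term and convergence in total variation.

## 1. Introduction

### 1.1 The theorem

Let $D$ be the unit disc, and put
$$G(x,y)=\log\frac{|1-x\bar y|}{|x-y|},\qquad \ell(x)=\log(1-|x|^2).$$
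Thus $G$ is the Dirichlet Green function of $-\Delta/2\pi$, and $\ell$ is the logarithm of the conformal radius. Under $\mathbb P$, let $X\in H^{-1}(D)$ be the Gaussian free field with covariance $G$, and let $X_\varepsilon$ be its circle averages. The two usual normalisations of its exponential are the random measures
$$N_\gamma(dx)={:}e^{\gamma X(x)}{:}\,dx,\qquad M_\gamma(dx)=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}e^{\gamma X_\varepsilon(x)}dx=e^{\gamma^2\ell(x)/2}N_\gamma(dx).$$
We write $X(f)$, ${:}X^2{:}(f)$, $N_\gamma(f)$ and $M_\gamma(f)$ for pairings with a function $f$. Integrals with no stated measure are Lebesgue integrals over $D$.

Let $\mathcal L=\bigcup_{p>1}L^p(D)$, and fix a nonnegative weight $\rho\in\mathcal L$. The partition function and the law of the Liouville field are
$$Z_\gamma=Z_\gamma(\rho)=\mathbb E\,e^{-M_\gamma(\rho)/\gamma^2},\qquad d\mathbb P_\gamma=Z_\gamma^{-1}e^{-M_\gamma(\rho)/\gamma^2}\,d\mathbb P .$$
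The classical action is
$$S(v)=\frac1{4\pi}\int|\nabla v|^2+\int\rho e^v,\qquad v\in H^1_0(D).$$
Its minimiser $U$ is the unique solution in $H^1_0(D)$ of
$$\Delta U=2\pi g,\qquad\text{where } g:=\rho e^U .$$

**Theorem 1.** *As $\gamma\to0$, the following hold.*

**(a)** *We have*
$$Z_\gamma=e^{-S(U)/\gamma^2}\;e^{-\frac12\int g\ell}\;\mathbb E\Big[e^{-\frac12{:}X^2{:}(g)}\Big]\,\big(1+O(\gamma)\big),$$
*and the expectation is finite. In particular, $\gamma^2\log Z_\gamma\to-S(U)$.*

**(b)** *The law of $X-U/\gamma$ under $\mathbb P_\gamma$ is within total variation distance $O(\gamma)$ of the law of the centred Gaussian field with covariance $2\pi(-\Delta+2\pi g)^{-1}$ and Dirichlet boundary conditions.*

**(c)** *Under $\mathbb P_\gamma$, $\gamma X\to U$ in probability in $H^{-1}(D)$.*

**(d)** *Under $\mathbb P_\gamma$, both $N_\gamma(f)$ and $M_\gamma(f)$ converge in probability to $\int fe^U$, for every $f\in\mathcal L$. In particular, both random measures converge weakly to $e^Udx$, in probability and hence in law.*

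For $\rho\equiv4\pi\Lambda$ this contains all five assertions of the main theorem of Lacoin, Rhodes and Vargas [1, Theorem 3.1]. In that case the equation is $\Delta U=8\pi^2\Lambda e^U$, and its solution is
$$U(x)=2\log\frac{1-\alpha}{1-\alpha|x|^2},\qquad \frac{\alpha}{(1-\alpha)^2}=\pi^2\Lambda,\quad 0<\alpha<1 .$$
The field in (b) is then the massive free field of mass $8\pi^2\Lambda$ in the metric $e^U|dx|^2$. Other choices of $\rho$ give the results of [1] on heavy insertions and Laplace transforms (Section 5).

### 1.2 Previous proofs

A Cameron–Martin shift reduces the theorem to the convergence of $e^{-W_\gamma}$ in $L^1(\mathbb P)$. Here, up to an additive constant, $W_\gamma$ is the renormalised version of
$$\gamma^{-2}\int\big(e^{\gamma X}-1-\gamma X\big)g .$$
The convergence of $W_\gamma$ itself is a second moment computation. The difficulty is the bound
$$\limsup_{\gamma\to0}\mathbb E\,e^{-2W_\gamma}<\infty, \tag{1}$$
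because renormalisation destroys the positivity of $e^t-1-t$.

In [1, Lemma 3.6], the field is split by a white noise decomposition at the scale $\varepsilon=\exp(-\gamma^{-1/8})$. The coarse part is Taylor expanded outside an exceptional event. The fine part is controlled by the FKG inequality, a differential inequality for a conditional Laplace transform, and several superexponential tail estimates. The limit field is identified by an eigenfunction expansion. Both arguments are then revisited to allow insertions.

Later work extends the theorem to other geometries.

- Lacoin, Rhodes and Vargas [2] treat the sphere. Uniform integrability takes a section of its own there.
- Cerclé [3] treats surfaces with boundary, using estimates on derivatives of multiplicative chaos.
- Gordina, Kopfer and Sturm [4] treat even-dimensional manifolds. They follow the proof of [1, Lemma 3.6], using a white noise truncation with nonnegatively correlated increments.
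- Fan and Tu [5] treat a positively curved case, at the large deviation scale only.

Since $W_\gamma$ is a limit of convex functionals of the field, one could also approach (1) through the small deviation inequality of Paouris and Valettas [6]. Liu and Xie [7] apply related tools to the logarithm of a chaos mass. That route moves the work into Ehrhard's inequality, and we do not take it.

### 1.3 What is new

The main new ingredient is Lemma 2 below, which I have not seen in the literature. It gives (1) by direct substitution.

The proof has no decomposition into scales, no exceptional events and no tail estimates. It uses no correlation, concentration or isoperimetric inequality. The regularisation is removed by Fatou's lemma at fixed $\gamma$. The limit field is identified by completing a square, without spectral theory, and singular weights need no separate argument.

The $O(\gamma)$ errors and the total variation convergence are by-products that are not stated in [1]. The reduction to (1), in Steps 1 and 3 of Section 4, follows [1] and is proved again here in full. The standard device of shifting the field by its covariance with one point also appears in [1]. No result of [1] is assumed.

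Throughout, we write
$$\phi_k(t)=\sum_{j\ge k}\frac{t^j}{j!},\qquad\text{so that}\quad \phi_1(t)=e^t-1,\quad \phi_2(t)=e^t-1-t\ge0 .$$

## 2. The key inequality

Let $Y$ be a centred Gaussian field with continuous paths on a compact metric space $K$. Let $\Gamma$ be its covariance, and write ${:}e^{sY(x)}{:}=e^{sY(x)-s^2\Gamma(x,x)/2}$. We use the Cameron–Martin formula in its elementary form: for measurable $F\ge0$,
$$\mathbb E\big[{:}e^{sY(x)}{:}\,F(Y)\big]=\mathbb E\,F\big(Y+s\Gamma(x,\cdot)\big). \tag{2}$$

**Lemma 2.** *Let $\sigma$ be a finite positive measure on $K$, let $a:K\to\mathbb R$ be continuous, and put*
$$V=V(Y)=\int_K\big(e^{a}\,{:}e^{Y}{:}-1-a-Y\big)\,d\sigma .$$
*If $\int_K\phi_2(\Gamma(x,y))\,\sigma(dx)\le\kappa<1$ for all $y\in K$, then*
$$\mathbb E\,e^{-V}\le(1-\kappa)^{-\sigma(K)} .$$

*Proof.* The variable $V$ is bounded below by the Gaussian variable $-\int(1+a+Y)\,d\sigma$. Hence the probability measure
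$$d\mathbb Q=\frac{e^{-V}}{\mathbb E\,e^{-V}}\,d\mathbb P$$
is well defined, and its density lies in $L^2(\mathbb P)$. By Cauchy–Schwarz, $\sup_x\mathbb E_{\mathbb Q}\,e^{sY(x)}<\infty$ for every real $s$. This justifies the differentiation and the uses of Fubini's theorem below. Put
$$m(x)=e^{a(x)}\,\mathbb E_{\mathbb Q}\big[{:}e^{Y(x)}{:}\big]>0 .$$

Fix $x$. By (2) and Jensen's inequality, for every $s\in\mathbb R$,
$$
\begin{aligned}
\log\mathbb E_{\mathbb Q}\big[{:}e^{sY(x)}{:}\big]
&=\log\mathbb E_{\mathbb Q}\,e^{V(Y)-V(Y+s\Gamma(x,\cdot))}\\
&\ge\int_K\Big[s\Gamma(x,y)-\big(e^{s\Gamma(x,y)}-1\big)m(y)\Big]\sigma(dy).
\end{aligned}\tag{3}
$$
Both sides are smooth in $s$ and vanish at $s=0$. Since the inequality holds for both signs of $s$, their derivatives at $0$ agree:
$$\mathbb E_{\mathbb Q}Y(x)=\int_K\Gamma(x,y)\big(1-m(y)\big)\,\sigma(dy).$$
Subtract this identity from (3) at $s=1$. The terms linear in $\Gamma$ cancel, and we get
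$$a(x)+\mathbb E_{\mathbb Q}Y(x)\le\log m(x)+\int_K\phi_2(\Gamma(x,y))\,m(y)\,\sigma(dy). \tag{4}$$

The inequality $\log z\le z-1$ gives $\log m\le(1-\kappa)m-1-\log(1-\kappa)$. Insert this in (4) and integrate in $x$. The last term of (4) contributes at most $\kappa\int m\,d\sigma$, so
$$\int_K\big(a+\mathbb E_{\mathbb Q}Y\big)\,d\sigma\le\int_K(m-1)\,d\sigma-\sigma(K)\log(1-\kappa).$$
This says exactly that $\mathbb E_{\mathbb Q}V\ge\sigma(K)\log(1-\kappa)$. By Jensen's inequality again,
$$\frac1{\mathbb E\,e^{-V}}=\mathbb E_{\mathbb Q}\,e^{V}\ge e^{\mathbb E_{\mathbb Q}V}\ge(1-\kappa)^{\sigma(K)} .\qquad\square$$

The pointwise bound $V\ge-\frac12\int\Gamma(x,x)\,\sigma(dx)$ involves the variance, which diverges for the free field. Lemma 2 involves only an integral of the covariance. In our application $\sigma$ is of order $\gamma^{-2}$ and $\phi_2(\Gamma)$ is of order $\gamma^4$, so $\kappa\,\sigma(K)$ stays bounded.

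## 3. Standard facts

We recall the basic properties of the objects in Theorem 1. See [8, 9] for background on the free field and its exponential.

**The Green function.** Let $f\in\mathcal L$. Since $0\le G(x,y)\le\log(2/|x-y|)$, Hölder's inequality gives $\sup_x\int e^{\beta G(x,y)}|f(y)|\,dy<\infty$ for some $\beta>0$. For $\gamma^2\le\beta$ we have $\phi_k(\gamma^2G)\le(\gamma^2/\beta)^ke^{\beta G}$. Therefore
$$\sup_x\int\phi_k\big(\gamma^2G(x,y)\big)\,|f(y)|\,dy=O(\gamma^{2k}). \tag{5}$$
The function $h=Gf:=\int G(\cdot,y)f(y)\,dy$ is continuous on $\overline D$. It is the solution in $H^1_0(D)$ of $-\Delta h=2\pi f$, and $\int fh=\frac1{2\pi}\int|\nabla h|^2$.

**Second moments.** On $D_\varepsilon=\{|x|\le1-2\varepsilon\}$, the circle average $X_\varepsilon$ has a continuous version, with variance $\log(1/\varepsilon)+\ell(x)$. The function $G$ is superharmonic in each variable and harmonic off the diagonal. Hence
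$$0\le\mathbb E\,X_\varepsilon(x)X_\delta(y)\le G(x,y), \tag{6}$$
with equality on the right when $|x-y|>\varepsilon+\delta$.

For centred jointly Gaussian variables $A,B$, one has
$${:}e^A{:}=\sum_{j\ge0}\frac{{:}A^j{:}}{j!},\qquad \mathbb E\big[{:}A^j{:}\;{:}B^k{:}\big]=\mathbf 1_{j=k}\,k!\,(\mathbb E AB)^k .$$
Let $f\in\mathcal L$ and let $\gamma$ be small. By (5), (6) and dominated convergence, the integrals of $fX_\varepsilon$, $f\,{:}X_\varepsilon^2{:}$ and $f\,{:}e^{\gamma X_\varepsilon}{:}$ over $D_\varepsilon$ are Cauchy in $L^2(\mathbb P)$. Their limits are $X(f)$, ${:}X^2{:}(f)$ and $N_\gamma(f)$. The same computation applies to the remainders
$$R_1(f)=N_\gamma(f)-\int f,\qquad R_3(f)=N_\gamma(f)-\int f-\gamma X(f)-\frac{\gamma^2}2\,{:}X^2{:}(f),$$
and gives
$$\mathbb E\,R_k(f)^2=\iint\phi_k\big(\gamma^2G(x,y)\big)f(x)f(y)\,dx\,dy,\qquad k=1,3. \tag{7}$$

**Shifts.** For $f\in\mathcal L$, $h=Gf$ and measurable $F\ge0$, the Cameron–Martin formula reads
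$$\mathbb E\,F(X)=\mathbb E\Big[F(X+h)\,e^{-X(f)-\frac12\int fh}\Big]. \tag{8}$$
For $\psi\in\mathcal L$, replacing $X$ by $X+h$ has the following effect:
$$
\begin{gathered}
X(\psi)\mapsto X(\psi)+\int\psi h,\qquad
{:}X^2{:}(\psi)\mapsto{:}X^2{:}(\psi)+2X(\psi h)+\int\psi h^2,\\
N_\gamma(\psi)\mapsto N_\gamma(\psi e^{\gamma h}),\qquad M_\gamma(\psi)\mapsto M_\gamma(\psi e^{\gamma h}).
\end{gathered}\tag{9}
$$
Indeed, $(X+h)_\varepsilon=X_\varepsilon+h_\varepsilon$, and $h_\varepsilon-h\to0$ uniformly on $D_\varepsilon$.

**The classical solution.** For constant $\rho$, the solution $U$ is explicit. In general, Trudinger's inequality [10] gives $e^{|v|}\in L^q(D)$ for all $v\in H^1_0(D)$ and $q<\infty$. So $S$ is finite and Gâteaux differentiable. It is also coercive, strictly convex and, by Fatou's lemma, lower semicontinuous. It therefore has exactly one critical point $U$, which is its minimiser. Moreover $g=\rho e^U\in\mathcal L$, and $U=-Gg$ is bounded.

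## 4. Proof of Theorem 1

Let $\gamma$ be small. Put $a=\gamma^2\ell/2\le0$, so that $M_\gamma(f)=N_\gamma(fe^a)$. Define
$$W_\gamma=\frac1{\gamma^2}\Big[M_\gamma(g)-\int g(1+a)-\gamma X(g)\Big],\qquad W_0=\frac12\,{:}X^2{:}(g).$$

**Step 1: centring.** Apply (8) with $f=-g/\gamma$. Then $h=U/\gamma$ and $\frac12\int fh=\frac1{4\pi\gamma^2}\int|\nabla U|^2$. By (9), the shift turns $M_\gamma(\rho)$ into $M_\gamma(g)$. So, for measurable $F\ge0$,
$$\mathbb E\Big[F(X-U/\gamma)\,e^{-M_\gamma(\rho)/\gamma^2}\Big]=e^{-S(U)/\gamma^2-\frac12\int g\ell}\;\mathbb E\big[F(X)\,e^{-W_\gamma}\big]. \tag{10}$$

**Step 2: the exponential moment.** Apply Lemma 2 with the above function $a$ and
$$K=D_\varepsilon,\qquad Y=\gamma X_\varepsilon,\qquad \sigma(dx)=2\gamma^{-2}g(x)\,dx .$$
By (6) and (5), we may take, for every $\varepsilon$,
$$\kappa=2\gamma^{-2}\sup_y\int\phi_2\big(\gamma^2G(x,y)\big)g(x)\,dx=O(\gamma^2).$$
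As $\varepsilon\to0$, we have $V\to2W_\gamma$ in $L^2(\mathbb P)$. Fatou's lemma gives
$$\mathbb E\,e^{-2W_\gamma}\le(1-\kappa)^{-2\gamma^{-2}\int g}=O(1). \tag{11}$$

**Step 3: convergence of $W_\gamma$.** By the definitions,
$$\gamma^2(W_\gamma-W_0)=\int g\,\phi_2(a)+R_1\big(g\,\phi_1(a)\big)+R_3(g).$$
Since $a\le0$, we have $|\phi_1(a)|\le\gamma^2|\ell|$ and $\phi_2(a)\le\gamma^4\ell^2$. Since $\ell\in L^q(D)$ for all $q<\infty$, both $g\ell$ and $g\ell^2$ lie in $\mathcal L$. So the first term is $O(\gamma^4)$. By (7) and (5), each of the other two terms has second moment $O(\gamma^6)$. Hence
$$\|W_\gamma-W_0\|_{L^2(\mathbb P)}=O(\gamma). \tag{12}$$

**Step 4: proof of (a).** By (11), (12) and Fatou's lemma, $\mathbb E\,e^{-2W_0}<\infty$. The inequality $|e^{-s}-e^{-t}|\le|s-t|(e^{-s}+e^{-t})$ and Cauchy–Schwarz now give
$$\mathbb E\,\big|e^{-W_\gamma}-e^{-W_0}\big|=O(\gamma). \tag{13}$$
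Together with (10) for $F=1$, this proves (a).

**Step 5: proof of (b).** For $\gamma\ge0$, let $\mathbb Q_\gamma$ be the probability measure proportional to $e^{-W_\gamma}\,d\mathbb P$. By (10), the law of $X-U/\gamma$ under $\mathbb P_\gamma$ is the law of $X$ under $\mathbb Q_\gamma$. By (13),
$$\|\mathbb Q_\gamma-\mathbb Q_0\|_{\mathrm{TV}}=O(\gamma).$$

It remains to identify $\mathbb Q_0$. Given $f\in C_c^\infty(D)$, let
$$h=2\pi(-\Delta+2\pi g)^{-1}f\in H^1_0(D).$$
This function exists by the Riesz representation theorem, because $0\le g\in\mathcal L$ and $H^1_0(D)$ embeds in every $L^q(D)$ with $q<\infty$. It satisfies $h=G(f-gh)$, with $f-gh\in\mathcal L$. By (8) and (9),
$$
\begin{aligned}
\mathbb E\,e^{X(f)-W_0}
&=\mathbb E\Big[e^{X(f)+\int fh-W_0-X(gh)-\frac12\int gh^2}\;e^{-X(f-gh)-\frac12\int(f-gh)h}\Big]\\
&=e^{\frac12\int fh}\;\mathbb E\,e^{-W_0}.
\end{aligned}
$$
Thus, under $\mathbb Q_0$, the field $X$ is centred Gaussian with the covariance stated in (b).

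**Step 6: proof of (c) and (d).** Let $f\in\mathcal L$. By (9) and (10), the triple $(\gamma X,N_\gamma(f),M_\gamma(f))$ under $\mathbb P_\gamma$ has the same law as
$$\big(U+\gamma X,\;N_\gamma(fe^U),\;N_\gamma(fe^{U+a})\big)\quad\text{under }\mathbb Q_\gamma .$$
Under $\mathbb P$, the first entry tends to $U$ in $H^{-1}(D)$. The other two have means tending to $\int fe^U$, and variances $O(\gamma^2)$ by (7) and (5). So the triple converges in $\mathbb P$-probability to $(U,\int fe^U,\int fe^U)$.

Since $\mathbb Q_0\ll\mathbb P$ and $\|\mathbb Q_\gamma-\mathbb Q_0\|_{\mathrm{TV}}\to0$, it also converges in $\mathbb Q_\gamma$-probability. Letting $f$ range over a countable dense subset of $C(\overline D)$ gives the weak convergence of the measures. This completes the proof of Theorem 1. $\square$

## 5. The other results of [1]

This section is not needed for Theorem 1. It shows that the remaining probabilistic results of [1] follow from it.

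### Heavy insertions

Take distinct points $z_i\in D$ and weights $\chi_i\in[0,2)$. Put $H=\sum_i\chi_iG(\cdot,z_i)$. Then $\rho=4\pi\Lambda e^H$ lies in $\mathcal L$.

The field with insertions is, by definition, $X+H/\gamma$ under $\mathbb P_\gamma$. Its exponentials are $e^HN_\gamma$ and $e^HM_\gamma$. The function $\widetilde U=U+H$ solves
$$\Delta\widetilde U=8\pi^2\Lambda e^{\widetilde U}-2\pi\sum_i\chi_i\delta_{z_i},$$
and $g=4\pi\Lambda e^{\widetilde U}$. So Theorem 1 for this $\rho$ gives [1, Theorem 4.1].

### Laplace transforms

For $f\in\mathcal L$, formulas (8) and (9) give
$$\mathbb E_{\mathbb P_\gamma}\,e^{X(f)/\gamma}=\exp\Big(\frac1{2\gamma^2}\int f\,Gf\Big)\,\frac{Z_\gamma(\rho e^{Gf})}{Z_\gamma(\rho)} . \tag{14}$$
Theorem 1(a) applies to both partition functions. It gives the asymptotics of (14) up to a factor $1+O(\gamma)$.

### Large deviations

**Corollary 3.** *Under $\mathbb P_\gamma$, the field $\gamma X$ satisfies a large deviation principle in $H^{-1}(D)$ with speed $\gamma^{-2}$. The good rate function is $I=S-S(U)$ on $H^1_0(D)$, and $I=+\infty$ elsewhere. It is the Legendre transform of*
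$$L(f)=\lim_{\gamma\to0}\gamma^2\log\mathbb E_{\mathbb P_\gamma}\,e^{X(f)/\gamma},\qquad f\in H^1_0(D).$$

After translation by $U$, this gives [1, Proposition 3.3 and Theorem 3.4], as well as the corresponding principle with insertions.

*Proof.* The sublevel sets of $I$ are closed, bounded and convex in $H^1_0(D)$. They are therefore weakly compact there, and compact in $H^{-1}(D)$. By (14), Theorem 1(a) and the substitution $v=w+Gf$,
$$L(f)=S(U)+\frac12\int f\,Gf-\min_{w\in H^1_0}\Big[\frac1{4\pi}\int|\nabla w|^2+\int\rho e^{Gf+w}\Big]=\sup_{v\in H^1_0}\Big[\int fv-I(v)\Big].$$
Since $I$ is convex and lower semicontinuous, the Fenchel–Moreau theorem shows that $I$ is the Legendre transform of $L$.

*Upper bound.* The exponential Chebyshev inequality gives the upper bound on compact sets, with rate the Legendre transform of $L$ [11, Theorem 4.5.3]. To extend it to closed sets, it suffices to prove exponential tightness [11, Lemma 1.2.18].

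Under $\mathbb P$, the field $X$ is a Gaussian element of $H^{-1/2}(D)$, which embeds compactly in $H^{-1}(D)$. Fernique's theorem gives constants $c,C>0$ such that
$$\mathbb P_\gamma\big(\|\gamma X\|_{H^{-1/2}}>R\big)\le Z_\gamma^{-1}\,\mathbb P\big(\|X\|_{H^{-1/2}}>R/\gamma\big)\le C\,Z_\gamma^{-1}e^{-cR^2/\gamma^2}.$$
As $\gamma^2\log Z_\gamma$ is bounded, this proves exponential tightness.

*Lower bound.* Let $O\subset H^{-1}(D)$ be open, let $v\in O\cap C_c^\infty(D)$, and put $f=-\Delta v/2\pi$. By (8) and (9),
$$Z_\gamma\,\mathbb P_\gamma(\gamma X\in O)=\mathbb E\Big[\mathbf 1_{\{v+\gamma X\in O\}}\,e^{-T_\gamma/\gamma^2}\Big],\qquad T_\gamma=\frac1{4\pi}\int|\nabla v|^2+\gamma X(f)+M_\gamma(\rho e^v).$$
In $\mathbb P$-probability, the indicator tends to $1$ and $T_\gamma\to S(v)$. Hence
$$\liminf_{\gamma\to0}\gamma^2\log\mathbb P_\gamma(\gamma X\in O)\ge-I(v).$$
The functional $S$ is finite, convex and lower semicontinuous on $H^1_0(D)$, hence continuous. By density of $C_c^\infty(D)$, the bound extends to every $v\in O\cap H^1_0(D)$. $\square$

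## References

[1] H. Lacoin, R. Rhodes, V. Vargas, *Semiclassical limit of Liouville field theory*, J. Funct. Anal. 273 (2017); arXiv:1401.6001.

[2] H. Lacoin, R. Rhodes, V. Vargas, *The semiclassical limit of Liouville conformal field theory*, Ann. Fac. Sci. Toulouse Math. (6) 31 (2022), 1031–1083; arXiv:1903.08883.

[3] B. Cerclé, *Around the semi-classical limit of boundary Liouville conformal field theory*, arXiv:2512.01430.

[4] M. Gordina, E. Kopfer, K.-T. Sturm, *Semiclassical limit of Polyakov–Liouville measure and Q-curvature uniformization on even-dimensional manifolds*, arXiv:2606.14443.

[5] Y. Fan, Z. Tu, *The semiclassical limit of unit-area quantum disks*, arXiv:2610.02436.

[6] G. Paouris, P. Valettas, *A Gaussian small deviation inequality for convex functions*, Ann. Probab. 46 (2018); arXiv:1611.01723.

[7] Z. Liu, Z. Xie, *Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC*, arXiv:2609.12820.

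[8] N. Berestycki, E. Powell, *Gaussian Free Field and Liouville Quantum Gravity*, Cambridge University Press; arXiv:2404.16642.

[9] B. Duplantier, S. Sheffield, *Liouville quantum gravity and KPZ*, Invent. Math. 185 (2011), 333–393.

[10] N. S. Trudinger, *On imbeddings into Orlicz spaces and some applications*, J. Math. Mech. 17 (1967), 473–483.

[11] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
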